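\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\av}{\mathop{-\mkern-19mu\int}\nolimits}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\begin{center}
{\Large\bf Global well-posedness in $\BMO^{-1}$ for the 3D incompressible inhomogeneous Navier--Stokes equations with large density variations}
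\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the 3D inhomogeneous incompressible Navier--Stokes equations have a unique global solution when the initial momentum is small in $\BMO^{-1}$. The variation of the density need not be small: $\rho_0-1$ may be large in $\dot B^{3/q}_{q,1}$ for any $q<\infty$, or $\rho_0$ may be a $C^1$ patch of any contrast. For velocities in $\dot B^{-1+3/p}_{p,1}$ this gives existence and uniqueness whenever $\frac1p+\frac1q>\frac13$, extending the results of Abidi, Gui and Zhang and of Zhai and Yin. The main tool is a maximal regularity estimate, in a uniformly local space, for the Stokes system with a rough density. We also show that the estimate of the solution fails for $q=\infty$, even for smooth densities arbitrarily close to $1$.
\end{abstract}

\section{Introduction and the main results}

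We study the Cauchy problem in $\R^3$ for
\begin{equation}\label{INS}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\qquad \dv u=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)-\Delta u+\nabla\Pi=0,\\
&(\rho,\PP(\rho u))|_{t=0}=(\rho_0,\PP m_0).
\end{aligned}\right.
\end{equation}
Here $\rho$, $u$ and $\Pi$ are the density, the velocity and the pressure, $\PP$ is the Leray projector, and $m_0=\rho_0u_0$ is the initial momentum. The system models an incompressible mixture of fluids of different densities. We refer to \cite{LS} for smooth solutions and to \cite{Lions} for weak solutions.

The equations are invariant under $(\rho,u)\mapsto(\rho,\lambda u)(\lambda^2t,\lambda x)$. With $a=\rho^{-1}-1$, the space $\dot B^{3/q}_{q,1}\times\dot B^{-1+3/p}_{p,1}$ is critical for $(a_0,u_0)$. For $\rho\equiv1$, Koch and Tataru \cite{KT} proved global well-posedness for small data in the larger critical space $\BMO^{-1}$. The problem is ill-posed in $\dot B^{-1}_{\infty,\infty}$ \cite{BP}.

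For densities close to a constant, the critical Besov theory was developed in \cite{D03,A07,AP,DM,Has}. Hao, Shao, Wei, Zhang and Zhang \cite{HSWZZ} obtained global solutions when $\rho_0-1$ is small in $L^\infty$ and $m_0$ is small in $\dot B^{-1+3/p}_{p,\infty}$, $3<p<\infty$, with uniqueness for $p<6$. Danchin and Vasilyev \cite{DV} proved existence for such densities and small velocities in a proper subspace of $\BMO^{-1}$.

For large variations of the density, the first critical results are due to Abidi, Gui and Zhang \cite{AGZ12,AGZ13}. Zhai and Yin enlarged their range of exponents as follows.

\begin{theorem}[\cite{ZY}]\label{ZYthm}
Let $1<q\le p<\frac{5+\sqrt{17}}2$ and $\frac12-\frac1p\le\frac1q\le\frac1p+\frac13$. Let $a_0\in\dot B^{3/q}_{q,1}$ with $\inf(1+a_0)>0$, and let $u_0\in\dot B^{-1+3/p}_{p,1}$ be divergence free. Then \eqref{INS} has a local solution with $a\in C([0,T];\dot B^{3/q}_{q,1})$ and $u\in C([0,T];\dot B^{-1+3/p}_{p,1})\cap L^1_T(\dot B^{1+3/p}_{p,1})$. It is unique if $a_0\in B^{3/q}_{q,1}$, $p\in[3,4]$ and $q\le2$. If $u_0$ is small in terms of $\|a_0\|_{B^{3/q}_{q,1}}$, it is global, with norms bounded by $C\exp(Ce^{C\sqrt t})$.
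\end{theorem}

Further results with $L^p$-based Besov velocities are in \cite{Bur,QZ,Xu,AGZ24,NW}. Merely bounded densities have been treated for velocities in $\dot B^{1/2}_{2,r}$ \cite{Zhang,DW,HSWZ,HSWZZ}.

The closest work in $\BMO^{-1}$ is by Hu, Nguyen, Shao, Wei, Zhang and Zhang \cite{HN}. They prove local existence for $\rho_0\in C^1$ and $u_0\in L^2\cap\mathrm{VMO}^{-1}$. They prove global existence when $\|\rho_0-1\|_{L^\infty}+\|u_0\|_{\BMO^{-1}}$ is small in terms of $\|\rho_0\|_{C^2}+\|u_0\|_{L^2}$. They leave open both uniqueness and the removal of this dependence.

Our purpose is to prove the Koch--Tataru theorem, including uniqueness, for a scale-invariant class of large densities which contains those of Theorem \ref{ZYthm}. Let $I(x,r)$ be the closed interval between the essential infimum and supremum of $\rho_0$ on $B(x,r)$, and let $\omega_r(x)$ be its length.

\begin{definition}
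The density $\rho_0$ is \emph{admissible} if there are $K\ge1$ and $\alpha,\gamma\in(0,1]$ with $\alpha+\gamma>1$ such that, for all $x\in\R^3$ and $r,R>0$:
\begin{itemize}
\item[(A1)] $K^{-1}\le\rho_0\le K$;
\item[(A2)] $\big(\av_{B(x,R)}\omega_r^2\big)^{1/2}\le K(r/R)^\gamma$;
\item[(A3)] if $r\le R$ and $P\in H^1(B(x,R))$ solves $\dv(\rho_0^{-1}\nabla P)=0$, then
\[
\int_{B(x,r)}|\nabla P|^2\le K(r/R)^{1+2\alpha}\int_{B(x,R)}|\nabla P|^2.
\]
\end{itemize}
\end{definition}

Proposition \ref{examples} shows that the following densities, when bounded and bounded away from zero, are admissible:
\begin{itemize}
\item[(a)] $\rho_0-1\in\dot B^{3/q}_{q,1}$ with $1\le q<\infty$;
\item[(b)] $\rho_0=\rho_+1_D+\rho_-1_{D^c}$, with $D$ a bounded $C^1$ domain and any constants $\rho_\pm>0$;
\item[(c)] $|\nabla\rho_0|\le C/|x|$ on $\R^3\setminus\{0\}$.
\end{itemize}

Fix $\sigma\in(1-\alpha,\gamma)$. Put $Q(x,R)=(0,1)\times B(x,R)$. Let $\cT(x,R)$ be the set of functions $R^{-3}\phi((\cdot-x)/R)$ with $\phi$ supported in the closed unit ball and $\|\phi\|_{C^{3/2}}\le1$. Define
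\[
\|f\|_E=\sup_x\|f\|_{L^2(Q(x,1))},\qquad
\|f\|_Z=\|f\|_E+\sup_{x,\ R\ge1,\ \phi\in\cT(x,R)}R^\sigma\|\langle f,\phi\rangle\|_{L^2(0,1)},
\]
where $\langle\cdot,\cdot\rangle$ is the pairing in the space variable. Let $\|f\|_{E_\tau}$ and $\|f\|_{Z_\tau}$ be these norms of $\sqrt\tau f(\tau t,\sqrt\tau x)$. The Koch--Tataru norm is
\[
\|f\|_{X_T}=\|f\|_{\cC_T}+\sup_{t<T}\sqrt t\,\|f(t)\|_{L^\infty},\qquad \|f\|_{\cC_T}=\sup_{\tau\le T}\|f\|_{E_\tau}.
\]
For $m_0\in\BMO^{-1}$ write $\PP m_0=\curl\psi$ with $\psi=\curl(-\Delta)^{-1}m_0\in\BMO$, and set
\[
\mu(R)=\sup_x\inf_c\Big(\av_{B(x,R)}|\psi-c|^2\Big)^{1/2},\qquad
A(t)=\sup_{R\ge\sqrt t}\Big(\frac{\sqrt t}R\Big)^{1-\sigma}\mu(R).
\]
Then $A(t)\lesssim\|m_0\|_{\BMO^{-1}}$. If $\mu(R)\to0$ as $R\to0$, then $A(t)\to0$ as $t\to0$.

A \emph{solution} on $[0,T)$ is a pair $\rho\in L^\infty\cap C([0,T);L^1_{loc})$, $u\in L^2_{loc}([0,T)\times\R^3)$ with the following properties. We have $\rho(0)=\rho_0$ and $\nabla u\in L^1_{loc}((0,T)\times\R^3)$. The first line of \eqref{INS} holds in distributions. For all divergence free $\phi\in C_c^\infty([0,T)\times\R^3)$,
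\[
\iint(\rho u\cdot\partial_t\phi+\rho u\otimes u:\nabla\phi+u\cdot\Delta\phi)+\langle m_0,\phi(0)\rangle=0.
\]

Our main result is the following.

\begin{theorem}\label{main}
Let $\rho_0$ be admissible. There are $\ep_0,\ep_1,C>0$, depending only on $K,\alpha,\gamma,\sigma$, with the following property. Let $m_0\in\BMO^{-1}$ and $T\in(0,\infty]$ satisfy $\sup_{t<T}A(t)\le\ep_0$. Then \eqref{INS} has a solution on $[0,T)$ with
\begin{equation}\label{mainest}
\|u\|_{Z_t}+\sqrt t\,\|u(t)\|_{L^\infty}+t\|\nabla u(t)\|_{L^\infty}\le CA(t),\qquad 0<t<T.
\end{equation}
It is the only solution such that $u\in Z_t$ for all $t<T$ and
\begin{equation}\label{U}
u\in L^2_{loc}((0,T);L^\infty),\quad\text{and for some $\tau>0$ either }\|u\|_{X_\tau}\le\ep_1\text{ or }u\in L^2(0,\tau;L^\infty).
\end{equation}
In particular, if $\|m_0\|_{\BMO^{-1}}$ is small, the solution is global and $\|u\|_{X_\infty}\lesssim\|m_0\|_{\BMO^{-1}}$. If $\mu(R)\to0$ as $R\to0$, there is a local solution without any smallness assumption.
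\end{theorem}

\begin{remark}
The condition $u\in Z_t$ excludes flows driven by a pressure at infinity, such as $u=c(t)$. It holds for every $u\in E_t\cap L^\infty(0,t;\BMO^{-1})$.
\end{remark}

In the setting of Theorem \ref{ZYthm} we obtain:

\begin{corollary}\label{cor}
Let $1\le p,q<\infty$ with $\frac1p+\frac1q>\frac13$. Let $a_0\in\dot B^{3/q}_{q,1}$ with $1+a_0\ge\kappa>0$, and let $\dv u_0=0$. There are $c,C>0$, depending only on $p,q,\kappa$ and $\|a_0\|_{\dot B^{3/q}_{q,1}}$, such that the following hold, with uniqueness understood as in Theorem \ref{main}.
\begin{itemize}
\item[(i)] If $\|u_0\|_{\dot B^{-1+3/p}_{p,\infty}}\le c$, or if $q\le3$ and $\|u_0\|_{\BMO^{-1}}\le c$, then \eqref{INS} has a unique global solution.
\item[(ii)] If $u_0\in\dot B^{-1+3/p}_{p,1}$, then \eqref{INS} has a unique local solution. If moreover $\|\rho_0u_0\|_{\BMO^{-1}}\le c$, it is global and
\[
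\int_0^\infty\|\nabla u\|_{L^\infty}\,dt\le C\|u_0\|_{\dot B^{-1+3/p}_{p,1}}.
\]
For $q>3$, $a(t)$ then stays bounded in $\dot B^{3/q}_{q,1}$, uniformly in $t$.
\item[(iii)] The solutions of Theorem \ref{ZYthm} coincide with these. In particular they are unique for all the exponents in that theorem.
\end{itemize}
\end{corollary}

It is natural to ask whether (A1) alone suffices in Theorem \ref{main}, at least for densities close to $1$. It does not, and the restriction $q<\infty$ in (a) is sharp.

\begin{theorem}\label{counter}
There are $\beta\in C_b^\infty\cap\dot B^0_{\infty,1}$, tending to $0$ at infinity, and $c,C>0$ with the following property. Let $\eta,\ep\in(0,\frac14]$ and $\rho_0=1+\eta\beta$. Then there is a divergence free $u_0\in C_c^\infty$ with
\[
\|u_0\|_{\BMO^{-1}}+\|\rho_0u_0\|_{\BMO^{-1}}\le C\ep
\]
such that every solution on $[0,1)$ satisfies $\|u\|_{X_1}\ge c\sqrt\ep$.
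\end{theorem}

Thus the unconditional global result asked for in \cite{HN} cannot hold with the Koch--Tataru estimate. The obstruction comes from large scales. For data of finite energy and short times it disappears.

\begin{theorem}\label{energy}
Let $\rho_0$ be bounded, bounded away from zero and uniformly H\"older continuous of exponent $\gamma$, and fix $\sigma\in(0,\gamma)$. There are $\ep_0,\ep_1>0$, depending only on $\gamma,\sigma$ and these bounds, with the following property. If $m_0\in L^2\cap\BMO^{-1}$, $T\le1$ and
\[
\sup_{t<T}A(t)+T^{(1-\sigma)/2}\|m_0\|_{L^2}\le\ep_0,
\]
then \eqref{INS} has exactly one solution satisfying $u\in L^2((0,T)\times\R^3)$ and \eqref{U}.
\end{theorem}

\begin{remark}
Let $\rho_0$ be Lipschitz and $u_0=\curl\psi_0\in L^2$ with $\psi_0\in L^6\cap\mathrm{VMO}$. The identity $\rho_0u_0=\curl(\rho_0\psi_0)-\nabla\rho_0\times\psi_0$ shows that $\mu(R)\to0$ as $R\to0$. So Theorem \ref{energy} applies to the data of the local theorem of \cite{HN}, and gives uniqueness in the class \eqref{U}.
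\end{remark}

\begin{remark}
We do not propagate the Besov norms of $u$, and we treat neither vacuum nor the MHD system of \cite{ZY}. Our results do not contain those of \cite{DV,HSWZZ} on merely bounded densities, where the velocity lies in smaller spaces. We do not know whether $\alpha+\gamma>1$ is optimal. Theorem \ref{counter} disproves an estimate, not global existence.
\end{remark}

The proof rests on one linear estimate, Proposition \ref{linear}. After integration in time, the momentum equation contains no derivative of $\rho$. Condition (A2) gives a power decay of the pressure gradient at scales much larger than $\sqrt t$. At those scales the pressure almost solves the equation in (A3), and this closes a Campanato iteration.

Several ingredients come from earlier work. The compactness argument follows the method of Avellaneda and Lin \cite{AL}. Lemma \ref{bilinear} is a variant of estimates in \cite{KT,AF}. The formulation in terms of $\PP(\rho u)$, and the successive estimates of $u$, $tu$ and the material derivative, follow \cite{HSWZZ}. Estimating the difference of two densities in a negative norm is an idea used in \cite{DW,HSWZ}.

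Section 2 contains preliminaries, Section 3 the elliptic estimates and Section 4 the linear estimates. The existence and uniqueness parts of Theorem \ref{main} are proved in Sections 5 and 6. Corollary \ref{cor} and Theorem \ref{energy} are proved in Section 7, and Theorem \ref{counter} in Section 8.

\medskip\noindent{\bf Notations.}
In Sections 2--6, the constants in $\lesssim$ depend only on $K,\alpha,\gamma,\sigma$, unless stated otherwise. We write $\QQ=\mathrm{Id}-\PP$, $\dv(f\otimes g)=\partial_j(f_jg)$, $e_x(y)=e^{-|y-x|}$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. For a field $w$, we put $W(t)=\int_0^tw\,ds$, and similarly for $\tilde w$ and $w'$. We fix a smooth radial cutoff $0\le\chi\le1$, supported in $B(0,1)$ and equal to $1$ on $B(0,\frac12)$. We let $\varphi_r$ be a standard mollifier supported in $B(0,r)$.

\section{Preliminaries}

We shall also use the Morrey norm
\[
\|f\|_N=\sup_{x,\ R\ge1}R^{\sigma-3/2}\|f\|_{L^2(Q(x,R))}.
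\]
Let $\cR$ stand for any of the operators $\partial_i\partial_k\Delta^{-1}$, and let $G$ be the Newton kernel. Define $\Gamma_m$ by $\Gamma_0+\dots+\Gamma_m=\partial_i\partial_k(\chi(2^{-m}\cdot)G)$. The kernel $\Gamma_0$ is supported in $B(0,1)$ and defines a bounded operator on $L^2$. For $m\ge1$, $\Gamma_m$ is a fixed multiple of an element of $\cT(0,2^m)$.

\begin{lemma}\label{spaces}
{\rm(i)} $\|f\|_Z\lesssim\|f\|_N$ and $\|\dv g\|_Z\lesssim\|g\|_E+\|\dv g\|_E$.

{\rm(ii)} The series $\cR f=\sum_m\Gamma_m*f$ defines a bounded operator on $Z$. The field $\QQ f$ is a gradient, $\dv\PP f=0$, and $\QQ f=0$ if $\dv f=0$.

{\rm(iii)} If $f\in Z$, $W\in E$, $\dv W=0$ and $f-\Delta W$ is a gradient, then $\Delta W=\PP f$.
\end{lemma}

\begin{proof}
Part (i) follows from the Cauchy--Schwarz inequality and an integration by parts, since $\sigma<1$.

For $m\ge1$ we have
\begin{equation}\label{Gm}
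\|\Gamma_m*f(\cdot,x)\|_{L^2(0,1)}\lesssim2^{-m\sigma}\|f\|_Z.
\end{equation}
This gives convergence and the bound in $E$. Let $\phi\in\cT(x,2^m)$. By Schauder's estimate, $(\Gamma_0+\dots+\Gamma_m)*\phi$ is a bounded multiple of an element of $\cT(x,2^{m+1})$. The remaining terms are summed by \eqref{Gm}. Thus $\cR$ is bounded on $Z$. The identities follow by letting $m\to\infty$, because $\Delta(\chi(2^{-m}\cdot)G)$ differs from the Dirac mass by a fixed multiple of an element of $\cT(0,2^m)$.

In (iii), $\PP f-\Delta W$ is harmonic in $x$. So it equals its convolution with $\chi(\cdot/R)/\int\chi(\cdot/R)$, which is $O(R^{-\sigma})$ in $L^2(0,1)$ at every point.
\end{proof}

\begin{lemma}\label{transport}
If $(\rho,u)$ is a solution and $\int_0^t\|u\|_{L^\infty}\le d$ with $d>0$, then $\rho(t,x)\in I(x,2d)$ for almost every $x$.
\end{lemma}

\begin{proof}
By the renormalization theorem of \cite{DL} for positive times, and by continuity at $t=0$, the functions $(\rho-c)_\pm$ are nonnegative solutions of the transport equation with data $(\rho_0-c)_\pm$. Test with a radial cutoff whose radius decreases at speed $\|u\|_{L^\infty}$. If the datum vanishes on $B(y,\frac32d)$, we find that the solution at time $t$ vanishes on $B(y,\frac12d)$.
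\end{proof}

\begin{lemma}\label{heat}
$\|e^{t\Delta}\PP m_0\|_Z\lesssim A(1)$.
\end{lemma}

\begin{proof}
Since $|\nabla e_x|\le e_x$, the weighted energy estimate for the heat equation gives
\begin{equation}\label{wheat}
\int_0^1\!\!\int e_x|\nabla e^{t\Delta}\psi|^2\lesssim\inf_c\int e_x|\psi-c|^2.
\end{equation}
The right side is $\lesssim A(1)^2$, because $\mu(2^j)\le2^jA(1)$ for $j\ge0$. Convolution with the heat kernel does not increase $\mu$. Hence $|\langle\curl e^{t\Delta}\psi,\phi\rangle|\lesssim\mu(R)/R\le R^{-\sigma}A(1)$ for $\phi\in\cT(x,R)$.
\end{proof}

Let $\cB F(t)=\int_0^te^{(t-s)\Delta}\PP\dv F(s)\,ds$. The kernel of $e^{t\Delta}\PP\dv$ is bounded by $C(\sqrt t+|x|)^{-4}$. So, for $\tau\le1$,
\begin{equation}\label{far}
|\cB(F1_{B(x,2)^c})|\lesssim\sup_y\|F\|_{L^1((0,\tau)\times B(y,1))}\quad\text{on }(0,\tau)\times B(x,1).
\end{equation}

\begin{lemma}\label{bilinear}
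Let $\tau\le1$ and $|F|\le gh$. With norms over $(0,\tau)\times\R^3$,
\begin{equation}\label{BL2}
\|\cB F\|_{L^2}\lesssim\min\big\{\|g\|_{\cC_\tau}\|h\|_{L^2}+\|\sqrt tF\|_{L^2},\ \|g\|_{L^2_tL^\infty_x}\|h\|_{L^2}\big\}.
\end{equation}
For $\tau=1$,
\begin{equation}\label{BZ}
\|\cB F\|_Z\lesssim\min\big\{\|g\|_{\cC_1}\|h\|_E+\|\sqrt tF\|_E,\ \|g\|_{L^2_tL^\infty_x}\|h\|_E\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\|f\|_{L^2}=1$ and $\Phi(s)=\int_s^\tau e^{(t-s)\Delta}\PP f\,dt$. Then $\iint\cB F\cdot f=-\iint F:\nabla\Phi$, and
\[
\|\partial_s\Phi\|_{L^2}+\|\Delta\Phi\|_{L^2}+\|\nabla\Phi\|_{L^\infty_tL^2_x}\lesssim1.
\]
The second bound in \eqref{BL2} follows. For the first, write $\Phi=e^{s\Delta}\Phi(0)+\Phi_1$. Carleson's embedding theorem gives $\|g\,e^{s\Delta}\nabla\Phi(0)\|_{L^2}\lesssim\|g\|_{\cC_\tau}$. Since $\Phi_1(0)=0$, Hardy's inequality gives
\[
\|s^{-1/2}\nabla\Phi_1\|_{L^2}^2\le\|\Phi_1/s\|_{L^2}\|\Delta\Phi_1\|_{L^2}\le2\|\partial_s\Phi_1\|_{L^2}\|\Delta\Phi_1\|_{L^2}\lesssim1.
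\]
This proves \eqref{BL2}.

Applying \eqref{BL2} to $F1_{B(x,2)}$ and using \eqref{far}, we get the bound in $E$. If $\phi\in\cT(x,R)$ and $s\le1\le R$, then $|e^{s\Delta}\cR\nabla\phi(y)|\lesssim(R+|y-x|)^{-4}$. Hence $|\langle\cB F(t),\phi\rangle|\lesssim R^{-1}\|g\|_E\|h\|_E$, which completes \eqref{BZ}.
\end{proof}

\section{Elliptic estimates with variable coefficients}

The following lemma is stationary. We shall apply it at each fixed time.

\begin{lemma}\label{static}
There is $C_0=C_0(K)$, and for each $\theta\in(0,\frac14]$ there are $\delta,C_\theta>0$, with the following property. Let $\rho_0$ satisfy {\rm(A1), (A2)}, let $b$ satisfy {\rm(A1), (A3)}, and let $K^{-1}\le\rho\le K$. Suppose that on $B_R=B(x,R)$
\[
\av_{B_R}\big(|\rho-\rho_0|+|\rho-b|\big)\le\delta,\qquad \rho w+\nabla\Pi=f+\dv S,\qquad \dv w=0,
\]
with $w,f,S\in L^2(B_R)$. Then
\[
\inf_c\int_{B_{2\theta R}}|\Pi-c|^2\le C_0\theta^{3+2\alpha}R^2\int_{B_R}|w|^2+C_\theta\int_{B_R}\big(R^2|f|^2+|S|^2\big).
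\]
\end{lemma}

\begin{proof}
By scaling we take $R=1$ and $x=0$. If the claim fails, there are counterexamples with $\delta=1/n$, $C_\theta=n$ and left side equal to $1$. Then $C_0\theta^{3+2\alpha}\|w_n\|_{L^2}^2\le1$, and $f_n,S_n\to0$ in $L^2(B_1)$.

By (A2) and the Riesz--Kolmogorov theorem, along a subsequence $\rho_{0,n}$ converges in $L^1(B_1)$ to some $\rho_*$. So do $\rho_n$ and $b_n$. We may assume $w_n\rightharpoonup w$ in $L^2(B_1)$. Then $\rho_nw_n\rightharpoonup\rho_*w$ in $L^2(B_1)$, hence strongly in $H^{-1}(B_1)$. Normalize $\Pi_n$ to have mean zero. Ne\v cas' inequality $\|\Pi\|_{L^2(B_1)}\lesssim\|\nabla\Pi\|_{H^{-1}(B_1)}$ for such functions shows that $\Pi_n\to\Pi$ in $L^2(B_1)$, where $\nabla\Pi=-\rho_*w$. In particular $\dv(\rho_*^{-1}\nabla\Pi)=0$.

Solve $\dv(b_n^{-1}\nabla P_n)=0$ with $P_n-\Pi\in H^1_0(B_1)$. Since $(b_n^{-1}-\rho_*^{-1})\nabla\Pi\to0$ in $L^2$, we have $P_n\to\Pi$ in $H^1$. So $\Pi$ inherits the estimate in (A3). By Poincar\'e's inequality,
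\[
1=\inf_c\int_{B_{2\theta}}|\Pi-c|^2\le C(K)\theta^{3+2\alpha}\|w\|_{L^2}^2\le C(K)/C_0.
\]
This is false for $C_0=2C(K)$.
\end{proof}

\begin{lemma}\label{stab}
Let $\rho_0$ satisfy {\rm(A1), (A2)}. Suppose that for each $\delta>0$ there is $J(\delta)$ with the following property. For each $x$ and all but at most $J(\delta)$ integers $k$, some $b$ satisfying {\rm(A1), (A3)} has $\av_{B(x,2^k)}|\rho_0-b|\le\delta$. Then $\rho_0$ satisfies {\rm(A3)} with any exponent $\alpha'<\alpha$, and a constant depending only on $K,\alpha,\alpha',\gamma,J$.
\end{lemma}

\begin{proof}
Let $\dv(\rho_0^{-1}\nabla P)=0$ and $e(R)=\int_{B(x,R)}|\nabla P|^2$. Apply Lemma \ref{static} with $\rho=\rho_0$, $w=-\rho_0^{-1}\nabla P$ and $f=S=0$. With Caccioppoli's inequality, it gives $e(\theta R)\le C\theta^{1+2\alpha}e(R)$ at every dyadic radius which is not exceptional for $\delta=\delta(\theta)$. Choose a dyadic $\theta$ with $C\theta^{2\alpha}\le\theta^{2\alpha'}$. At the exceptional radii use $e(\theta R)\le e(R)$, and iterate.
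\end{proof}

\begin{proposition}\label{examples}
The densities {\rm(a), (b), (c)} are admissible. In case {\rm(a)} the constants depend only on $q$, $\inf\rho_0$ and $\|\rho_0-1\|_{\dot B^{3/q}_{q,1}}$. If $\rho_0$ is admissible and $1-\gamma<\alpha'<\alpha$, the densities $\varphi_\ell*\rho_0$ are admissible with exponents $\alpha',\gamma$, uniformly in $\ell>0$.
\end{proposition}

\begin{proof}
(a) By embedding we may assume $q>3$. Put $f=\rho_0-1$ and $d_j=2^{3j/q}\|\dot\Delta_jf\|_{L^q}$, where $\dot\Delta_j$ are the homogeneous dyadic blocks. If $g$ has spectrum in a ball of radius $C2^j$, then $|g|^q\lesssim2^{3j}\langle2^j\cdot\rangle^{-4}*|g|^q$. Hence
\[
\big\|\sup\nolimits_{B(\cdot,r)}|g|\big\|_{L^q}\lesssim(1+2^jr)^{3/q}\|g\|_{L^q}.
\]
Use this for $\dot\Delta_jf$ when $2^jr\ge1$, and for its gradient when $2^jr<1$. We get $\|\omega_r\|_{L^q}\lesssim r^{3/q}\sum_jd_j$. This gives (A2) with $\gamma=3/q$. By Bernstein's and H\"older's inequalities,
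\begin{equation}\label{mo}
\sup_x\inf_c\Big(\av_{B(x,R)}|f-c|^2\Big)^{1/2}\lesssim\sum_jd_j\min\{2^jR,(2^jR)^{-3/q}\}.
\end{equation}
The sum of the right side over dyadic $R$ is $\lesssim\sum_jd_j$. Constants satisfy (A3) with $\alpha=1$. So Lemma \ref{stab} applies with $J(\delta)\lesssim\delta^{-1}\sum_jd_j$, and gives (A3) for every $\alpha<1$.

(b) For $r\le R$, the $r$-neighbourhood of $\partial D$ meets a ball of radius $R$ in a set of measure $O(rR^2)$. So (A2) holds with $\gamma=\frac12$. On all large balls $\rho_0$ is close to $\rho_-$ in the mean. On all small balls it is close to a function $b$ equal to $\rho_\pm$ on the two sides of a plane, say $\{x_3=0\}$.

Such a $b$ satisfies (A3) with $\alpha=1$. Indeed, let $P_\pm$ be the two pieces of a solution, and let $\check P_-$ be the reflection of $P_-$. Then $P_+-\check P_-$ has zero Dirichlet data on the plane, and $\rho_+^{-1}P_++\rho_-^{-1}\check P_-$ has zero Neumann data. Both extend harmonically, which gives the interior Lipschitz estimate. Lemma \ref{stab} now gives (A3) for every $\alpha<1$.

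(c) Here $\omega_r(x)\lesssim\min\{1,r/|x|\}$, so (A2) holds with $\gamma=1$. The De Giorgi--Nash theorem \cite[Chapter 8]{GT} and Caccioppoli's inequality give (A3) for some $\alpha>0$.

Finally, the oscillation of $\varphi_\ell*\rho_0$ on $B(x,r)$ is at most $\varphi_\ell*\omega_r(x)$, so (A1) and (A2) are preserved. On a ball of radius $R$, the mean distance from $\varphi_\ell*\rho_0$ to $\rho_0$ is $O((\ell/R)^\gamma)$. Its distance to a constant is $O(R/\ell)$. So Lemma \ref{stab} applies with $J$ independent of $\ell$.
\end{proof}

\section{Linear estimates}

In this section $\rho_0$ is admissible, and $\rho$ is any measurable function such that
\begin{equation}\label{H}
\rho(t,x)\in I(x,1)\quad\text{for almost every }(t,x)\in(0,1)\times\R^3.
\end{equation}
No regularity in time is assumed. Our aim is the following proposition.

\begin{proposition}\label{linear}
Let $w,f\in Z$ with $\dv w=0$, and suppose that $\rho w-\Delta W-f$ is a gradient. Then
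\[
\|w\|_Z+\|\nabla W\|_E+\|\nabla^2W\|_E\lesssim\|f\|_Z.
\]
\end{proposition}

We need three lemmas. The first says that the commutator with $\rho$ turns decay of averages into decay of $L^2$ means.

\begin{lemma}\label{comm}
$\|\rho f\|_Z+\|\rho^{-1}f\|_Z+\|[\cR,\rho]f\|_N\lesssim\|f\|_Z$.
\end{lemma}

\begin{proof}
Let $\|f\|_Z=1$ and $R=2^m\ge1$, and put
\[
\Omega_m(x)=\sum_{i=0}^m2^{-i\sigma}\av_{B(x,3R)}\omega_{2^{i+2}}.
\]
Since $\sigma<\gamma$, (A2) gives $\Omega_m\lesssim2^{-m\sigma}$ and
\begin{equation}\label{Om}
\Big(\av_{B(x_0,R')}\Omega_m^2\Big)^{1/2}\lesssim2^{m(\gamma-\sigma)}\max\{R',2^m\}^{-\gamma}.
\end{equation}
We claim that, for $\phi\in\cT(x,R)$ and $c\in I(x,2R)$,
\begin{equation}\label{weakprod}
\|\langle(\rho-c)f,\phi\rangle\|_{L^2(0,1)}\lesssim\Omega_m(x).
\end{equation}
With $\rho_{(i)}=\varphi_{2^i}*\rho_0$, write
\[
\rho-c=(\rho-\rho_{(0)})+\sum_{i=0}^{m-1}(\rho_{(i)}-\rho_{(i+1)})+(\rho_{(m)}-c).
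\]
On $B(y,1)$ the first term is at most $\omega_2(y)$. Covering $B(x,R)$ by unit balls and using $\|f\|_E\le1$, we bound its contribution by $C\av_{B(x,3R)}\omega_4$.

For the $i$-th term of the sum, use a smooth partition of unity $(\chi_k)$ subordinate to balls $B(x_k,2^i)$ of bounded overlap. On such a ball, the derivatives of order $l\le2$ of $\rho_{(i)}-\rho_{(i+1)}$ are $O(2^{-il}\omega_{3\cdot2^i}(x_k))$. Therefore
\[
\chi_k(\rho_{(i)}-\rho_{(i+1)})\phi\in C\,2^{3i}R^{-3}\omega_{3\cdot2^i}(x_k)\,\cT(x_k,2^i).
\]
Also $\omega_{3\cdot2^i}(x_k)\le\omega_{2^{i+2}}$ on $B(x_k,2^i)$. Summing over $k$ gives the $i$-th term of $\Omega_m(x)$.

Lastly $(\rho_{(m)}-c)\phi\in C\omega_{2R}(x)\cT(x,R)$, and $2^{-m\sigma}\omega_{2R}(x)\lesssim\Omega_m(x)$. This proves \eqref{weakprod}, and hence $\|\rho f\|_Z\lesssim1$. The same argument applies to $\rho^{-1}$, since $\rho_0^{-1}$ satisfies (A1), (A2) with a larger constant.

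For $m\ge1$ and $c\in I(x,2^{m+1})$, at the point $x$ we have
\[
\Gamma_m*(\rho f)-\rho\,\Gamma_m*f=\Gamma_m*((\rho-c)f)-(\rho-c)\,\Gamma_m*f.
\]
By \eqref{weakprod} and \eqref{Gm}, its norm in $L^2(0,1)$ is $\lesssim\Omega_m(x)$. For $m=0$, the same identity bounds the norm in $L^2(Q(x,1))$ by $C\omega_3(x)$. By \eqref{Om}, for $R'\ge1$,
\[
R'^{-3/2}\|[\cR,\rho]f\|_{L^2(Q(x_0,R'))}\lesssim\sum_{m\ge0}2^{m(\gamma-\sigma)}\max\{R',2^m\}^{-\gamma}\lesssim R'^{-\sigma}.\qedhere
\]
\end{proof}

The second lemma concerns the equation without pressure.

\begin{lemma}\label{scalar}
For $f\in E$ there is exactly one $w\in E$ with $\rho w-\Delta W=f$. For $\tau\le1$ it satisfies
\begin{equation}\label{wsc}
\int_0^\tau\!\!\int e_x(|w|^2+|\nabla W|^2)\lesssim\int_0^\tau\!\!\int e_x|f|^2.
\end{equation}
In particular $\|(w,\nabla W)\|_E\lesssim\|f\|_E$ and $\|(w,\nabla W)\|_N\lesssim\|f\|_N$.
\end{lemma}

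\begin{proof}
If $w\in E$ is a solution, then $W,\Delta W\in E$, so $\nabla W,\nabla^2W\in E$. Multiplying the equation by $e_xw$ gives
\[
\frac12\frac d{dt}\int e_x|\nabla W|^2+\int e_x\rho|w|^2\le\int e_x(|f|+|\nabla W|)|w|.
\]
Since $W(0)=0$, Gronwall's lemma yields \eqref{wsc}, and with it uniqueness. The bound in $N$ follows by integrating \eqref{wsc} over $x$ in a ball. For $f\in L^2$, existence follows from the unweighted estimate and the method of continuity, starting from $\rho=1$. The general case follows by truncating $f$.
\end{proof}

The third lemma is the estimate for the Stokes system in the Morrey space.

\begin{lemma}\label{morrey}
If $w,\nabla W,\nabla\Pi,f\in N$, $\dv w=0$ and $\rho w-\Delta W+\nabla\Pi=f$, then $\|w\|_N\lesssim\|f\|_N$.
\end{lemma}

\begin{proof}
Fix $x$ and put $\cE(R)=\iint_{Q(x,R)}(|w|^2+|\nabla W|^2)$. Multiply the equation by $\chi((\cdot-x)/2r)^2w$ and use $\dv w=0$. For any function $c(t)$ we obtain
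\[
\cE(r)\lesssim\iint_{Q(x,2r)}\big(|f|^2+r^{-2}|\Pi-c(t)|^2+r^{-2}|\nabla W|^2\big).
\]
By \eqref{H} and (A2), $\av_{B(x,R)}|\rho(t)-\rho_0|\le KR^{-\gamma}$. So for $R\ge R_0(\theta)$ we may apply Lemma \ref{static} at almost every time, with $b=\rho_0$ and $S=\nabla W$. Taking $r=\theta R$ we get
\[
\cE(\theta R)\le\big(C\theta^{1+2\alpha}+C'_\theta R^{-2}\big)\cE(R)+C'_\theta R^{3-2\sigma}\|f\|_N^2,
\]
with $C$ independent of $\theta$. Since $1+2\alpha>3-2\sigma$, we can fix $\theta$, and then $R_0\ge1/\theta$, so that the bracket is at most $\frac12\theta^{3-2\sigma}$ for $R\ge R_0$. The finite number $M=\sup_{R\ge\theta R_0}R^{2\sigma-3}\cE(R)$ then satisfies $M\le\frac12M+C\|f\|_N^2$. The radii $1\le R\le\theta R_0$ are covered by the monotonicity of $\cE$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
By Lemma \ref{spaces}(iii), $\Delta W=\PP(\rho w-f)$. Thus
\[
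\rho w-\Delta W+\nabla\Pi=\PP f,\qquad \nabla\Pi=-\QQ(\rho w)=-[\QQ,\rho]w\in N.
\]
Let $\tilde w\in E$ solve $\rho\tilde w-\Delta\tilde W=\PP f$. Lemmas \ref{scalar} and \ref{spaces}(i) give $\|\Delta\tilde W\|_Z\lesssim\|f\|_Z$. Then $\|\tilde w\|_Z\lesssim\|f\|_Z$ by Lemma \ref{comm}. Applying $\PP$ to the equation of $\tilde w$ gives
\[
\rho\PP\tilde w-\Delta\PP\tilde W=\PP f+[\QQ,\rho]\tilde w.
\]
So the divergence free field $w'=w-\PP\tilde w$ solves
\[
\rho w'-\Delta W'+\nabla\Pi=-[\QQ,\rho]\tilde w.
\]
Since $\nabla\Pi$ and the right side are in $N$, Lemma \ref{scalar} shows that $w',\nabla W'\in N$. Lemmas \ref{morrey} and \ref{comm} now give $\|w'\|_N\lesssim\|\tilde w\|_Z$. Hence $\|w\|_Z\lesssim\|f\|_Z$. The other bounds follow from $\Delta W=\PP(\rho w-f)$ and interior elliptic estimates.
\end{proof}

\section{Existence part of Theorem \ref{main}}

We may assume $m_0=\PP m_0$. We use the classical local theory for smooth data (see \cite{D04,PZZ}). If $\rho_0\in C_b^\infty$, $\inf\rho_0>0$ and $u_0\in H^\infty$ is divergence free, there is a maximal smooth solution with $u,\nabla\Pi\in C^\infty([0,T^*);H^\infty)$. It can be continued as long as $\|u\|_{W^{1,\infty}}$ stays bounded.

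No decay of $\rho_0-1$ is needed for this. The $H^k$ estimates are obtained by testing each space derivative of the momentum equation with the same derivative of $u_t$. They involve the density only through $\inf\rho$ and $\|\rho\|_{W^{k,\infty}}$.

\subsection{A priori estimates}

Write $D=\partial_t+u\cdot\nabla$, $z=Du$, and
\[
\cN(\tau)=\|u\|_{X_\tau}+\sup_{t\le\tau}t\|\nabla u(t)\|_{L^\infty}.
\]

\begin{proposition}\label{apriori}
There is $\delta_0>0$ such that every smooth solution as above, with $\rho_0$ admissible and $\cN(\tau)\le\delta_0$, satisfies
\begin{gather}
\|u\|_{Z_\tau}+\|(tu_t,tz,t\nabla^2u)\|_{E_\tau}+\sqrt\tau\|u(\tau)\|_{L^\infty}+\tau\|\nabla u(\tau)\|_{L^\infty}\lesssim A(\tau),\label{ap1}\\
\sup_x\int_{\tau/2}^\tau\big(\|z\|_{L^\infty(B(x,\sqrt\tau))}^2+\tau^{-1/2}\|\nabla z\|_{L^2(B(x,\sqrt\tau))}^2\big)dt\lesssim\tau^{-2}A(\tau)^2.\label{ap2}
\end{gather}
\end{proposition}

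\begin{proof}
By scaling we take $\tau=1$, and write $A=A(1)$, $\cN=\cN(1)$. If $\delta_0\le\frac14$, Lemma \ref{transport} gives \eqref{H}. All the norms below are finite, since $L^2\subset Z$.

\medskip\noindent{\bf Step 1.} The estimate of $u$.

Put $v=e^{t\Delta}m_0-\cB(\rho u\otimes u)$ and $w=u-v$. Integrating the equations of $u$ and $v$ in time, we see that $\rho w-\Delta W-(1-\rho)v$ is a gradient. By Proposition \ref{linear} and Lemmas \ref{comm}, \ref{heat} and \ref{bilinear},
\[
\|u\|_Z\lesssim\|v\|_Z\lesssim A+\cN\|u\|_E.
\]
Hence $\|u\|_Z\lesssim A$ if $\delta_0$ is small.

\medskip\noindent{\bf Step 2.} The estimate of $tu$.

We have
\[
\rho\partial_t(tu)-\Delta(tu)+\nabla(t\Pi)=\rho u-\rho\,tu\cdot\nabla u.
\]
Both $tu\cdot\nabla u=\dv(tu\otimes u)$ and $tu\otimes u$ are $O(\cN|u|)$. So $\|tu\cdot\nabla u\|_Z\lesssim\cN A$ by Lemma \ref{spaces}(i). Proposition \ref{linear} with $W=tu$ gives
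\begin{equation}\label{step2}
\|(tu_t,tz)\|_Z+\|(t\nabla u,t\nabla^2u,t\nabla\Pi)\|_E\lesssim A.
\end{equation}

\medskip\noindent{\bf Step 3.} The estimate of $z$.

Applying $D$ to $\rho z-\Delta u+\nabla\Pi=0$, we get
\[
\rho Dz-\Delta z+\nabla D\Pi=J,\qquad
J_i=-\Delta u_j\,\partial_ju_i-2\partial_ku_j\,\partial_j\partial_ku_i+\partial_iu_j\,\partial_j\Pi.
\]
Since $\dv u=0$, the source is also a divergence:
\[
J_i=-\partial_k(\partial_ku_j\,\partial_ju_i)-\partial_j(\partial_ku_j\,\partial_ku_i)+\partial_i(u\cdot\nabla\Pi)-\partial_j(u_j\partial_i\Pi).
\]
The gradient part of $z$ is $\QQ z=\QQ\dv(u\otimes u)$. It satisfies
\[
\partial_t\QQ z=2\QQ\dv(u_t\otimes u),\qquad \nabla\QQ z=\nabla^2\Delta^{-1}\dv(u\cdot\nabla u),\qquad \dv(u\cdot\nabla u)=\partial_iu_j\,\partial_ju_i.
\]
For $t\ge\frac14$ we have $|u|+|\nabla u|\lesssim\cN$. By \eqref{step2} and Lemma \ref{spaces}, it follows that
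\begin{equation}\label{step3}
\big\|1_{t\ge1/4}\,(J,\ \QQ z,\ \partial_t\QQ z,\ \nabla\QQ z,\ \nabla^2\QQ z)\big\|_Z\lesssim\cN A.
\end{equation}
Let $\zeta(t)$ be smooth, vanish for $t\le\frac14$, and equal $1$ for $t\ge\frac12$. Up to a gradient, $W=\zeta\PP z$ satisfies
\[
\rho\partial_tW-\Delta W=\zeta'\rho\PP z+\zeta J-\zeta\rho\,\partial_t\QQ z-\rho\dv(\zeta u\otimes z).
\]
By \eqref{step2}, \eqref{step3} and Lemma \ref{comm}, the right side has $Z$ norm $\lesssim A+\cN\|\nabla W\|_E$. Proposition \ref{linear} absorbs the last term. Together with \eqref{step3}, this shows that $\zeta z$, $\partial_t(\zeta z)$ and $\nabla^2(\zeta z)$ are $O(A)$ in $E$. Hence, for every $x$,
\[
\|z\|_{L^2(\frac12,1;H^2(B(x,2)))}+\|z(1)\|_{H^1(B(x,2))}\lesssim A.
\]
This contains \eqref{ap2}, since $H^2\subset L^\infty$.

\medskip\noindent{\bf Step 4.} The pointwise estimates.

At $t=1$, $u$ solves the stationary Stokes system with force $-\rho z$. The interior $W^{2,6}$ estimate for that system gives
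\[
\|u(1)\|_{W^{1,\infty}(B(x,1))}\lesssim\|z(1)\|_{L^6(B(x,2))}+\|u(1)\|_{L^2(B(x,2))}\lesssim A,
\]
where the last term is bounded using $\|\partial_t(tu)\|_E\lesssim A$.
\end{proof}

\subsection{Construction of the solution}

\noindent{\bf Step 1.} Approximate solutions.

Let $c_n$ be the mean of $\psi$ on $B(0,n)$, and put
\[
\rho_0^n=\varphi_{1/n}*\rho_0,\qquad \psi_n=\varphi_{1/n}*\big(\chi(\cdot/n)(\psi-c_n)\big),\qquad m_0^n=\curl\psi_n.
\]
By Proposition \ref{examples}, the $\rho_0^n$ are uniformly admissible with an exponent $\alpha'\in(1-\sigma,\alpha)$. Only the identity $\PP m_0=\curl\psi$ was used above, so we may define $\mu_n$ and $A_n$ by means of $\psi_n$.

On a ball of radius $R\le n$ which meets $B(0,n)$, the mean of $\psi-c_n$ is $O(\log(2n/R)\|\psi\|_{\BMO})$. It follows that $\mu_n(R)\le\mu(R)+C\min\{1,R/n\}^{1-\sigma}\|\psi\|_{\BMO}$ for all $R$, and so
\begin{equation}\label{An}
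A_n(t)\le A(t)+C(\sqrt t/n)^{1-\sigma}\|\psi\|_{\BMO}.
\end{equation}
Moreover $\psi_n+c_n\to\psi$ in $L^2(e_0\,dx)$. By \eqref{wheat},
\begin{equation}\label{freeconv}
e^{t\Delta}m_0^n\to e^{t\Delta}m_0\quad\text{in }L^2((0,1)\times\R^3;e_0\,dx\,dt).
\end{equation}

Solve $\dv((m_0^n-\nabla P_n)/\rho_0^n)=0$ by the Lax--Milgram theorem, and set $u_0^n=(m_0^n-\nabla P_n)/\rho_0^n$. Then $u_0^n\in H^\infty$, $\dv u_0^n=0$ and $\PP(\rho_0^nu_0^n)=m_0^n$. Let $(\rho^n,u^n)$ be the corresponding smooth solution.

\medskip\noindent{\bf Step 2.} Uniform estimates.

Fix $T'<T$. For large $n$, \eqref{An} gives $A_n\le2\ep_0$ on $(0,T']$. The function $\cN_n$ is continuous and tends to $0$ at $t=0$. By Proposition \ref{apriori}, $\cN_n(\tau)\le\delta_0$ implies $\cN_n(\tau)\le C\ep_0\le\delta_0/2$, if $\ep_0$ is small. Hence $u^n$ exists on $[0,T']$ and satisfies \eqref{ap1}, \eqref{ap2} with $A_n$.

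\medskip\noindent{\bf Step 3.} No concentration at $t=0$.

The bound in $X_{T'}$ does not prevent $|u^n|^2$ from concentrating at $t=0$, which would change the initial momentum in the limit. We now exclude this. Let $\tau\le\min\{1,T'\}$ and $\|f\|_\tau^2=\int_0^\tau\!\int e_0|f|^2$. We drop the index $n$ from the solution, and define $v,w$ as in Step 1 of Proposition \ref{apriori}. Then
\[
\rho w-\Delta W=(1-\rho)v+[\QQ,\rho]u.
\]
Lemma \ref{comm}, applied at the time scale $\tau$ and the radius $1$, gives
\[
\|[\QQ,\rho]u\|_{L^2((0,\tau)\times B(x,1))}\lesssim\tau^{\sigma/2}\quad\text{for every }x.
\]
So $\|u\|_\tau\lesssim\|v\|_\tau+\tau^{\sigma/2}$ by \eqref{wsc}. Next apply \eqref{BL2} and \eqref{far} on unit balls and sum with the weight $e_0$. This gives $\|\cB(\rho u\otimes u)\|_\tau\lesssim\ep_0\|u\|_\tau+\sqrt\tau$. For small $\ep_0$ we conclude that
\[
\|u^n\|_\tau\lesssim\|e^{t\Delta}m_0^n\|_\tau+\tau^{\sigma/2}.
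\]
By \eqref{freeconv}, $\lim_{\tau\to0}\limsup_n\|u^n\|_\tau=0$.

\medskip\noindent{\bf Step 4.} Convergence.

On compact subsets of $(0,T)\times\R^3$, the $u^n$ are uniformly Lipschitz in $x$ and $\partial_tu^n$ is bounded in $L^2$. So a subsequence converges locally uniformly to some $u$. By Step 3 it converges in $L^2_{loc}([0,T)\times\R^3)$. We may also assume $\rho^n\rightharpoonup\rho$ weakly-$*$ in $L^\infty$. These convergences suffice to pass to the limit in the weak formulation.

By \eqref{An}, the limit satisfies \eqref{ap1} and \eqref{ap2}, hence \eqref{mainest}. Lemma \ref{transport} for $\rho^n$ gives $|\rho(t)-\rho_0|\le\omega_{2\sqrt t}$, which tends to $0$ in $L^2_{loc}$ by (A2). For $t>0$ the field $u$ is Lipschitz, so $\rho\in C([0,T);L^1_{loc})$. This proves existence.\qed

\section{Uniqueness part of Theorem \ref{main}}

Let $\ep=2\ep_1\le\frac14$ be small, to be fixed at the end. We take $\ep_0$ so small that the solution $(\rho,u)$ of Section 5 satisfies $\|u\|_{X_T}\le\ep_1$ and, for $\tau<T$,
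\begin{equation}\label{small}
\tau\|\nabla u(\tau)\|_{L^\infty}+\|tz\|_{\cC_\tau}\le\ep,\qquad
\sup_x\int_{\tau/2}^\tau\|z\|_{L^\infty(B(x,\sqrt\tau))}^2dt\le\ep^2\tau^{-2}.
\end{equation}
Let $(\tilde\rho,\tilde u)$ be another solution in the stated class. Let $t_0$ be the largest time up to which the two solutions agree, and suppose $t_0<T$. There is $t_1\in(t_0,T)$ such that on $(0,t_1)$
\[
|\tilde u|\le g_1+g_2,\qquad \|g_1\|_{X_{t_1}}+\|g_2\|_{L^2(0,t_1;L^\infty)}\le\ep.
\]
For $t_0=0$ this follows from \eqref{U}. For $t_0>0$ take $g_1=|u|$ and $g_2=|\tilde u|1_{t>t_0}$. We rescale so that $t_1=1$. By Lemma \ref{transport}, $\tilde\rho$ satisfies \eqref{H}. Put $h=\tilde u-u\in Z$ and $\varrho=\tilde\rho-\rho$.

\medskip\noindent{\bf Step 1.} The difference of the densities.

We have
\begin{equation}\label{drho}
\partial_t\varrho+\dv(\varrho u+\tilde\rho h)=0.
\end{equation}
Let $Y(s)=Y(s;t,x)$ be the trajectory of $u$ which passes through $x$ at time $t$. For $0<s\le t$ the map $x\mapsto Y(s)$ preserves measure, $|Y(s)-x|\le\frac12\sqrt t$, and $|(\nabla Y(s))^{-1}|\le(t/s)^\ep$. For a constant $c$ define
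\[
\xi^c(t,x)=\int_0^t(\nabla Y(s))^{-1}\big((\tilde\rho-c)h\big)(s,Y(s))\,ds,\qquad
\Xi(t,x)=\int_0^t\Big(\frac ts\Big)^\ep|h|(s,Y(s))\,ds.
\]
Put $\xi=\xi^0$. Then $|\xi|\le K\Xi\in L^\infty$ and $D\xi=\xi\cdot\nabla u+\tilde\rho h$.

Test \eqref{drho} on $(s_0,t)$ with a function transported by $u$, and let $s_0\to0$. Since $\varrho(s_0)\to0$ in $L^1_{loc}$ and $\dv h=0$, we obtain
\begin{equation}\label{divxi}
\varrho=-\dv\xi^c\quad\text{for every }c.
\end{equation}
If $c\in I(y,3)$, then $|\xi^c|\le\omega_3(y)\Xi$ on $Q(y,1)$. For $r\ge\sqrt t$, Minkowski's inequality gives
\begin{equation}\label{Xi}
\|\Xi(t)\|_{L^2(B(y,r))}\le\int_0^t(t/s)^\ep\|h(s)\|_{L^2(B(y,2r))}\,ds.
\end{equation}
By Hardy's inequality, $\|\Xi/t\|_E\lesssim\|h\|_E$.

\medskip\noindent{\bf Step 2.} The equation of $h$.

Subtracting the momentum equations, we find that, up to a gradient,
\[
\partial_t(\tilde\rho h+\varrho u)+\dv(\tilde\rho\tilde u\otimes h+\tilde\rho h\otimes u+\varrho u\otimes u)-\Delta h=0,
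\]
with zero initial value. Put $f=\xi\cdot\nabla u$. Since $D\partial_ju=\partial_jz-\partial_ju\cdot\nabla u$, the equation of $\xi$ gives $Df=\tilde\rho h\cdot\nabla u+\xi\cdot\nabla z$. Using \eqref{drho} and \eqref{divxi}, we get
\[
\partial_t(\varrho u)+\dv(\tilde\rho h\otimes u+\varrho u\otimes u)=\varrho z+\tilde\rho h\cdot\nabla u=Df-\dv(\xi\otimes z).
\]
These computations are valid for $t>0$. Indeed $\varrho$ and $\xi$ are bounded, $u$ is Lipschitz in $x$, and $u_t$, $\nabla^2u$, $\nabla z$ are in $L^2_{loc}$. Thus, up to a gradient,
\begin{equation}\label{eqh}
\partial_t(\tilde\rho h+f)-\Delta h=\dv F,\qquad F=-\tilde\rho\tilde u\otimes h-u\otimes f+\xi\otimes z.
\end{equation}
The initial value is still zero. Indeed $f-\varrho u=\dv(\xi\otimes u)$, and \eqref{Xi} gives
\[
\|\xi\otimes u(t)\|_{L^2(B(y,1))}\lesssim\|h\|_{L^2((0,t)\times B(y,2))}\to0\quad\text{as }t\to0.
\]

\medskip\noindent{\bf Step 3.} The estimate of $f$.

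Since $|f|\lesssim\ep\Xi/t$, we have $\|f\|_E\lesssim\ep\|h\|_E$. Let $\phi\in\cT(x,R)$ with $R\ge1$. Take a partition of unity $(\chi_k)$ subordinate to unit balls $B(x_k,1)$ of bounded overlap, and $c_k\in I(x_k,3)$. By \eqref{divxi},
\[
\langle f,\phi\rangle=-\int(\xi\cdot\nabla\phi)u+\sum_k\int\xi^{c_k}\cdot\nabla(\chi_k\phi u).
\]
Here $|\nabla(\chi_k\phi u)|\lesssim\ep R^{-3}/t$. Therefore
\[
\|\langle f,\phi\rangle\|_{L^2(0,1)}\lesssim\ep\|\Xi/t\|_E\Big(R^{-1}+\av_{B(x,3R)}\omega_4\Big)\lesssim\ep R^{-\gamma}\|h\|_E.
\]
Thus $\|f\|_Z\lesssim\ep\|h\|_E$.

\medskip\noindent{\bf Step 4.} The estimate of $\cB F$.

We have $|F|\lesssim(g_1+g_2)|h|+|u|\,\Xi/t+|tz|\,\Xi/t$, and we split $F$ accordingly. All the norms on the right of \eqref{BZ} are then controlled by \eqref{small} and Step 1, except $\|\sqrt t\,\Xi z\|_E$.

Let $\tau=2^{-k}\le1$, and cover $B(x,1)$ by balls of radius $\sqrt\tau$ with bounded overlap. On each of them use the second bound in \eqref{small}, and use \eqref{Xi} to bound $\Xi$ uniformly in $t\le\tau$. Summing over the balls by Minkowski's inequality, we get
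\begin{align*}
\int_{\tau/2}^\tau\!\int_{B(x,1)}t\,\Xi^2|z|^2
&\lesssim\frac{\ep^2}\tau\Big(\int_0^\tau(\tau/s)^\ep\|h(s)\|_{L^2(B(x,4))}ds\Big)^2\\
&\lesssim\ep^2\int_0^\tau(s/\tau)^{1/4}\|h(s)\|_{L^2(B(x,4))}^2ds.
\end{align*}
Summing over $k$ gives $\|\sqrt t\,\Xi z\|_E\lesssim\ep\|h\|_E$. Hence $v=\cB F$ satisfies $\|v\|_Z\lesssim\ep\|h\|_E$.

\medskip\noindent{\bf Step 5.} Conclusion.

Put $w=h-v$. Integrating \eqref{eqh} in time shows that $\tilde\rho w-\Delta W-(1-\tilde\rho)v+f$ is a gradient. By Proposition \ref{linear},
\[
\|h\|_Z\lesssim\|v\|_Z+\|f\|_Z\lesssim\ep\|h\|_E.
\]
For small $\ep$ this forces $h=0$ on $(0,1)$, and then $\varrho=0$ by \eqref{divxi}. This contradicts the choice of $t_0$, and completes the proof of Theorem \ref{main}.\qed

\section{Proofs of Corollary \ref{cor} and Theorem \ref{energy}}

\subsection{Proof of Corollary \ref{cor}}

By the composition theorem in Besov spaces \cite[Chapter 2]{BCD}, $b=\rho_0-1$ belongs to $\dot B^{3/q}_{q,1}$. So $\rho_0$ is admissible. To estimate $m_0=u_0+bu_0$ we use Bony's decomposition
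\[
bu_0=\dot T_bu_0+\dot T_{u_0}b+\dot R(b,u_0).
\]

Let $u_0\in\dot B^{-1+3/p}_{p,r}$. Increasing $p$ and $q$ if necessary, we may assume that $p,q>3$ and that $\frac1s:=\frac1p+\frac1q>\frac13$. The three terms belong to $\dot B^{-1+3/p}_{p,r}$, $\dot B^{-1+3/q}_{q,1}$ and $\dot B^{-1+3/s}_{s,1}$ respectively. With $\bar p=\max\{p,q\}$ we get
\[
\|m_0\|_{\BMO^{-1}}\lesssim\|m_0\|_{\dot B^{-1+3/\bar p}_{\bar p,r}}\le C\|u_0\|_{\dot B^{-1+3/p}_{p,r}}.
\]
Now let $q\le3$ and $u_0\in\BMO^{-1}=\dot F^{-1}_{\infty,2}$. The paraproduct $\dot T_b$ is bounded on this space, because $b\in L^\infty$. The other two terms are in $L^3\subset\BMO^{-1}$, because $\sum_j2^j\|\dot\Delta_jb\|_{L^3}<\infty$ and $\|\dot\Delta_ju_0\|_{L^\infty}\lesssim2^j\|u_0\|_{\BMO^{-1}}$. Theorem \ref{main} gives (i).

If $r=1$, then $\psi\in\dot B^{3/\bar p}_{\bar p,1}$, and \eqref{mo} gives $\sum_k\mu(2^k)\le C\|u_0\|_{\dot B^{-1+3/p}_{p,1}}$. In particular $\mu(R)\to0$ as $R\to0$, so there is a local solution. In the global case, \eqref{mainest} yields
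\[
\int_0^\infty\|\nabla u\|_{L^\infty}dt\lesssim\int_0^\infty A(t)\frac{dt}t\lesssim\sum_k\mu(2^k).
\]
The flow is then measure preserving and bi-Lipschitz, uniformly in time. Composition with such maps is bounded on $\dot B^{3/q}_{q,1}$ when $3/q<1$. This proves (ii).

The solutions of Theorem \ref{ZYthm} belong to $L^2_T(L^\infty)\cap L^\infty_T(\BMO^{-1})$, hence to the uniqueness class of Theorem \ref{main}. The argument can be restarted at any time of their existence interval. This proves (iii).\qed

\subsection{Proof of Theorem \ref{energy}}

Here (A2), and by Schauder's estimate (A3) with $\alpha=1$, hold for radii $R$ below any fixed constant. They hold uniformly for the mollified densities. After rescaling a time $\tau\le1$ to $1$, they are therefore available for $R\lesssim L=\tau^{-1/2}$.

We add to each of the norms $E$, $N$, $Z$ the term
\[
[f]=L^{\sigma-3/2}\|f\|_{L^2((0,1)\times\R^3)}.
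\]
It controls the contribution of all radii $R\gtrsim L$ to the norms $N$ and $Z$. The estimates of Sections 2 and 4 hold for the new norms, uniformly in $L$, for the following reasons.
\begin{itemize}
\item The operator $\cR$ and multiplication by $\rho^{\pm1}$ are bounded on $L^2$. The $L^2$ version of \eqref{BZ} is \eqref{BL2}. That of Lemma \ref{scalar} follows by integrating \eqref{wsc} in $x$.
\item In Lemma \ref{heat}, $A(1)$ is replaced by $A(\tau)+\tau^{(1-\sigma)/2}\|m_0\|_{L^2}$, written in the original variables.
\item In Lemma \ref{comm}, the proof is unchanged for $2^m\le L$ and $R'\le L$. At each point, the terms of the commutator with $2^m>L$ sum to $O(L^{-3/2}\|f\|_{L^2})=O(L^{-\sigma}[f])$ in $L^2(0,1)$.
\item In Lemma \ref{morrey}, multiplying the equation by $w$ gives $[w]+[\nabla W]\lesssim[f]$. This bounds $R^{2\sigma-3}\cE(R)$ for $R\ge\theta L$, and the iteration is used only for $R_0\le R\le L$.
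\end{itemize}
Proposition \ref{linear} follows for the new norms. So does Proposition \ref{apriori}, since each product in its proof is estimated with one factor in $L^\infty$, or by Lemma \ref{bilinear}. We then construct the solution as in Section 5.2, with $m_0^n=\varphi_{1/n}*\PP m_0\in H^\infty$. It lies in $L^2((0,T)\times\R^3)$ and satisfies $\|u\|_{X_T}\le\ep_1$ and \eqref{small}.

For uniqueness we repeat Section 6 with $L^2((0,1)\times\R^3)$ in place of both $E$ and $Z$. Integrating the local bounds of Steps 1 and 4 over the centres of the balls, and using \eqref{BL2}, gives $\|f\|_{L^2}+\|v\|_{L^2}\lesssim\ep\|h\|_{L^2}$. Proposition \ref{linear} is replaced by the energy estimate $\|w\|_{L^2}\le K\|(1-\tilde\rho)v-f\|_{L^2}$. Hence $h=0$ and $\varrho=0$.\qed

\section{Proof of Theorem \ref{counter}}

The idea is that the oscillations of $\rho$ and $u$ produce a mean momentum at positive times. The pressure then adds up its contributions from all large scales.

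\medskip\noindent{\bf Step 1.} The data.

Let $\lambda(x)=1/\log(e+|x|^2)$ and $\beta=\lambda(x)(\cos x_3+\cos2x_3)$. Then $\nabla\beta$ is bounded, and $\beta=\partial_3(\text{a bounded function})+O(\langle x\rangle^{-1})$. So $\|\dot\Delta_j\beta\|_{L^\infty}\lesssim2^{-|j|}$ and $\beta\in\dot B^0_{\infty,1}$.

Let $\vartheta\ge0$ be smooth. For $|x|\ge1$, let it be homogeneous of degree $0$, not identically zero, and supported in $\{3x_1^2>|x|^2\}$. For a large $R$, to be chosen later, put
\[
u_0=\ep(\partial_3f,0,-\partial_1f),\qquad f=\vartheta(x)\chi(x/4R)\big(\sin x_3-\tfrac12\sin2x_3\big).
\]
With $(\mathbf e_i)$ the standard basis,
\[
u_0=\ep\vartheta\chi(x/4R)(\cos x_3-\cos2x_3)\mathbf e_1+O(\ep\langle x\rangle^{-1}).
\]
The product $(\cos x_3+\cos2x_3)(\cos x_3-\cos2x_3)$ has mean zero. So, uniformly in $R$, both $u_0$ and $\rho_0u_0$ have the form
\begin{equation}\label{form}
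\partial_3\big(O(\ep)\big)+O(\ep\langle x\rangle^{-1}).
\end{equation}
Since $L^{3,\infty}\subset\BMO^{-1}$, their norms in $\BMO^{-1}$ are at most $C\ep$.

Consider a solution with $M=\|u\|_{X_1}\le1$. Lemma \ref{transport} gives
\begin{equation}\label{rhoclose}
|\rho(t)-\rho_0|\le C\eta M\lambda,\qquad|\rho(t)-1|\le C\eta\lambda.
\end{equation}
Put $\Lambda=\int_{|x|\le2R}\lambda\langle x\rangle^{-3}$. Then $\Lambda\to\infty$ as $R\to\infty$, whereas $\lambda^2\langle x\rangle^{-3}$ is integrable. In the estimates of integrals below, $O(1)$ denotes a quantity bounded in terms of $\eta$ alone. All other constants are absolute.

\medskip\noindent{\bf Step 2.} An upper bound.

Let $\chi_R(x)=\chi(x/2R)-\chi(x/2)$, which equals $1$ for $2\le|x|\le R$. Set
\[
\Psi=\curl\big(\chi_R\,\mathbf e_1\times x/|x|^3\big).
\]
Then $|\nabla^k\Psi|\lesssim\langle x\rangle^{-3-k}$. Since $\curl(\mathbf e_1\times x/|x|^3)=-\nabla(x_1/|x|^3)$, the field $\Psi+\nabla(\chi_Rx_1/|x|^3)$ is bounded in $L^1$, uniformly in $R$. Moreover $\Psi_1=(3x_1^2-|x|^2)/|x|^5$ for $2\le|x|\le R$, so that
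\[
\Lambda':=\int\lambda\vartheta\Psi_1\ge c\Lambda-O(1).
\]
For almost every $t\in(\frac12,1)$, the condition $\dv u=0$ gives $\langle u(t),\Psi\rangle=O(1)$. The momentum equation and \eqref{form} give $\langle\rho u(t),\Psi\rangle=O(1)$. Subtracting, and using \eqref{rhoclose}, we get
\begin{equation}\label{upper}
|\langle\beta u(t),\Psi\rangle|\le CM^2\Lambda+O(1).
\end{equation}

\medskip\noindent{\bf Step 3.} A lower bound.

For $k=1,2$ let $\Phi_k=\curl(k^{-1}\lambda\sin(kx_3)\,\Psi\times\mathbf e_3)$. Up to errors of size $\langle x\rangle^{-4}$,
\[
\Phi_k\approx\lambda\cos(kx_3)(\Psi-\Psi_3\mathbf e_3),\qquad
\Delta\Phi_k\approx-k^2\Phi_k,\qquad
\lambda\cos(kx_3)\Psi_3\mathbf e_3\approx\nabla(k^{-1}\lambda\sin(kx_3)\Psi_3).
\]
Put $y_k(t)=\langle\rho u(t),\Phi_k\rangle$. By \eqref{rhoclose} and the integrability of $\lambda^2\langle x\rangle^{-3}$, we have $y_k=\langle u,\Phi_k\rangle+t^{-1/2}O(1)$. Hence
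\[
\langle\beta u,\Psi\rangle=y_1+y_2+t^{-1/2}O(1),\qquad
y_k'=-k^2y_k+t^{-1/2}O(1)+\int\rho u\otimes u:\nabla\Phi_k.
\]
Since $\|u\|_E\le M$, the last term has norm at most $CM^2\Lambda+O(1)$ in $L^1(0,1)$.

Integrating the oscillating terms by parts, we find $y_1(0)=\frac\ep2\Lambda'+O(1)$ and $y_2(0)=-\frac\ep2\Lambda'+O(1)$. So for almost every $t\in(\frac12,1)$,
\[
\langle\beta u(t),\Psi\rangle\ge\frac\ep2(e^{-t}-e^{-4t})\Lambda'-CM^2\Lambda-O(1).
\]
Together with \eqref{upper}, this gives $c\ep\Lambda\le CM^2\Lambda+O(1)$. Choose $R$, depending on $\eta$ and $\ep$, so large that the term $O(1)$ is at most $\frac12c\ep\Lambda$. Then $M^2\ge c\ep/(2C)$, which proves the theorem.\qed

\end{document}
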